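\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Optimal range as a supremum of norms]{Optimal range for Hardy type operators as a supremum of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Soria and Tradacete on the rearrangement invariant optimal range of Hardy type operators. The optimal norm is the largest one that makes the operator a contraction, and its duality formula is obtained by keeping only the Lorentz norms with this property.
\end{abstract}
\maketitle

\section{Introduction}

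The purpose of this note is to simplify the description of optimal ranges for a family of operators modelled on the Hardy operator
$$
Sf(t)=\frac1t\int_0^tf(r)\,dr,
$$
when the competing spaces are rearrangement invariant (r.i., see Definition~\ref{ri}).

Given an operator $T$ on $X$ and a class of spaces, the \textit{optimal range} is the member $Z$ of the class for which $T:X\to Z$ is bounded, and which embeds into every other member with this property. For operators of class $\mathcal H$, Soria and Tradacete \cite[Theorems 3.2 and 3.3]{ST} identified it in two classes, both of which had appeared in Bennett's work on the Hausdorff--Young inequality \cite{Be}. Among r.i.\ spaces it is a space $\mathfrak R[T,X]$ defined by duality, and among monotone Riesz--Fischer spaces it is a space $\mathfrak R[T,X]_0$ defined by majorization. There are similar duality formulas for the maximal operator and other classical operators \cite{EMMP}, for kernel operators \cite{Ta}, and for the smallest space containing a cone of functions \cite{GZ}. Majorization is used for the Calder\'on operator in \cite{STZ}. The arguments in \cite{ST,EMMP,Ta} start from the formula, and so they face three tasks: to show that the formula, or its associate, is an r.i.\ norm, that $T$ is bounded into the resulting space, and that no smaller space will do.

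We start instead from the supremum of all r.i.\ norms that make $T$ a contraction. Boundedness and optimality then hold by definition, and all the axioms but one are inherited. Since an r.i.\ norm is itself a supremum of Lorentz norms, the formula for $\mathfrak R[T,X]$ comes down to finding the norm of $T$ into a Lorentz space, which takes one line. The ingredients are classical: building an extremal space out of all competitors is a device familiar from Aronszajn and Gagliardo \cite{AG}, and the representation by Lorentz norms comes from the work of Lorentz and Luxemburg. Our contribution is to observe that together they replace the three verifications. For $\mathfrak R[T,X]_0$ we keep the essential idea of \cite{ST}, which is to add up majorants, and reduce the proof to a single use of it.

Section~\ref{sec2} contains the definitions and the textbook facts that we need. The main results, Theorems~\ref{main} and~\ref{main0}, are proved in Section~\ref{sec3}, and no result of \cite{ST} is used. In Section~\ref{sec4} we check that the two theorems may describe different spaces.

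\section{Terminology}\label{sec2}

Our notation follows \cite{BS}. Functions are real valued and measurable on $(0,\infty)$, operators are linear, and \textit{decreasing} means nonnegative and nonincreasing. A norm may take the value $\infty$, and the corresponding space is the set where it is finite. The decreasing rearrangement of $f$ is $f^*$, and $f\prec h$ means that $\int_0^tf^*\le\int_0^th^*$ for all $t>0$.

\begin{definition}\label{ri}
We call $X$ an \textit{r.i.\ space} if:
\begin{itemize}
\item[(P1)] $\|\cdot\|_X$ is a norm;
\item[(P2)] $f^*\le h^*$ implies $\|f\|_X\le\|h\|_X$;
\item[(P3)] $0\le f_n\uparrow f$ a.e.\ implies $\|f_n\|_X\uparrow\|f\|_X$;
\item[(P4)] $\|\chi_E\|_X<\infty$ whenever $|E|<\infty$;
\item[(P5)] $\int_E|f|\le C_E\|f\|_X$ whenever $|E|<\infty$, with $C_E$ independent of $f$.
\end{itemize}
We call $X$ a \textit{monotone Riesz--Fischer space} if it satisfies (P1), (P4), (P5) and:
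\begin{itemize}
\item[(P2$^*$)] $f\prec h$ implies $\|f\|_X\le\|h\|_X$;
\item[(P3$^*$)] if $\sum_n\|f_n\|_X<\infty$, then $\sum_nf_n\in X$ and $\|\sum_nf_n\|_X\le\sum_n\|f_n\|_X$.
\end{itemize}
\end{definition}

Applied to the tails of the series, (P3$^*$) gives convergence in norm. The \textit{associate space} $X'$ is normed by $\|h\|_{X'}=\sup\{\int uh:\|u\|_X\le1\}$. A \textit{weight} is a nonzero decreasing function that is integrable near $0$, and the \textit{Lorentz space} $\Lambda(g)$ of a weight $g$ is normed by
$$
\|f\|_{\Lambda(g)}=\int_0^\infty f^*g.
$$
We use four standard facts.
\begin{itemize}
\item[(A)] $\int|fh|\le\int f^*h^*$, and $\int_0^tf^*=\sup_{|E|=t}\int_E|f|$ \cite[II.2.2 and II.3.3]{BS}.
\item[(B)] Every r.i.\ space satisfies (P2$^*$) and (P3$^*$) \cite[II.4.6 and I.1.6]{BS}.
\item[(C)] Lorentz spaces are r.i.\ spaces, and $L^1+L^\infty=\Lambda(\chi_{(0,1)})$ \cite[II.5.13 and II.6.4]{BS}.
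\item[(D)] If $Y$ is an r.i.\ space, then $\|f\|_Y$ is the supremum of $\|f\|_{\Lambda(g)}$ over the weights $g$ with $\|g\|_{Y'}\le1$ \cite[II.4.4]{BS}. By monotone convergence, weights in $L^1\cap L^\infty$ suffice.
\end{itemize}

\begin{definition}[\cite{ST}]
Let $X$ be an r.i.\ space. A bounded operator $T:X\to L^1+L^\infty$ is of \textit{class $\mathcal H$} if:
\begin{itemize}
\item[(i)] $Tu$ is decreasing for every decreasing $u\in X$;
\item[(ii)] $Tu\prec Tu^*$ for every $u\in X$;
\item[(iii)] $\chi_{(0,t)}\prec T\chi_{(0,t)}$ for every $t>0$.
\end{itemize}
\end{definition}

The \textit{associate operator} is determined by the conditions $T'g\in X'$ and
$$
\int_0^\infty(Tu)\,g=\int_0^\infty u\,T'g\qquad(u\in X),
$$
with absolutely convergent integrals. As in \cite{ST}, it is understood that $T'g$ exists for $g\in L^1\cap L^\infty$; see however Remark~\ref{general}. If there is no such function for some other $g$, we put $\|T'g\|_{X'}=\infty$. This happens for every decreasing $g$ that is not integrable near $0$, because $T\chi_{(0,1)}$ is decreasing and nonzero. The model case is $T=S$, with $S'g(t)=\int_t^\infty g(s)\,ds/s$.

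\begin{remark}
In \cite{ST}, conditions (i) and (ii) are stated on $L^1\cap L^\infty$ and applied on $X$. The two readings agree. Indeed, for $u\in X$ let $u_n=\operatorname{sgn}(u)\min(|u|,n)\chi_{(0,n)}$. If $g\in L^1\cap L^\infty$, dominated convergence gives $\int(Tu_n)g=\int u_nT'g\to\int(Tu)g$, and likewise for $u_n^*\uparrow u^*$. Thus $t\mapsto\int_0^tTu^*$ is a limit of increasing concave functions, which gives (i). The choice $g=\chi_E\operatorname{sgn}(Tu)$ yields $\int_E|Tu|\le\int_0^{|E|}Tu^*$, which gives (ii).
\end{remark}

\section{Optimal ranges for operators of class $\mathcal H$}\label{sec3}

We first recall the two candidates from \cite{ST}, and then prove that each is optimal in its class.

\begin{definition}
For $T:X\to L^1+L^\infty$ of class $\mathcal H$, the spaces $\mathfrak R[T,X]$ and $\mathfrak R[T,X]_0$ are given by
\begin{align*}
\|f\|_{\mathfrak R[T,X]}&=\sup\Big\{\int_0^\infty f^*g:\ g\text{ a weight},\ \|T'g\|_{X'}\le1\Big\},\\
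\|f\|_{\mathfrak R[T,X]_0}&=\inf\big\{\|u\|_X:\ u\in X,\ f\prec Tu^*\big\},
\end{align*}
where $\inf\emptyset=\infty$. By homogeneity, the first expression is the least $\lambda$ such that $\int f^*g\le\lambda\|T'g\|_{X'}$ for all decreasing $g$ with $\|T'g\|_{X'}<\infty$.
\end{definition}

\begin{theorem}\label{main}
If $X$ is an r.i.\ space and $T:X\to L^1+L^\infty$ is of class $\mathcal H$, then $\mathfrak R[T,X]$ is the r.i.\ optimal range. More precisely, it is an r.i.\ space, $T:X\to\mathfrak R[T,X]$ is a contraction, and
\begin{equation}\label{opt}
\|f\|_Y\le\|T\|_{X\to Y}\|f\|_{\mathfrak R[T,X]}
\end{equation}
for every r.i.\ space $Y$ such that $T:X\to Y$ is bounded.
\end{theorem}

\begin{proof}
Call an r.i.\ space $Y$ \textit{admissible} if $\|T\|_{X\to Y}\le1$. Any r.i.\ space $Y$ into which $T$ is bounded, for instance $L^1+L^\infty$, becomes admissible when its norm is divided by $\|T\|_{X\to Y}$. Set
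$$
\|f\|_Z=\sup\{\|f\|_Y:\ Y\text{ admissible}\}.
$$
Properties (P1), (P2), (P3) and (P5) pass to the supremum of any nonempty family; for (P3), interchange two suprema. Property (P4) holds because, by (iii), every admissible $Y$ satisfies $\|\chi_E\|_Y\le\|T\chi_{(0,|E|)}\|_Y\le\|\chi_E\|_X$. So $Z$ is the admissible space with the largest norm, and the theorem is true with $Z$ in place of $\mathfrak R[T,X]$.

To identify $Z$, let $g$ be a weight for which $T'g$ exists. By (A), (ii) and (i),
$$
\int u\,T'g=\int(Tu)\,g\le\|Tu\|_{\Lambda(g)}\le\|Tu^*\|_{\Lambda(g)}=\int(Tu^*)\,g=\int u^*\,T'g.
$$
Taking the supremum over $\|u\|_X\le1$, we get $\|T\|_{X\to\Lambda(g)}=\|T'g\|_{X'}$. Thus $\Lambda(g)$ is admissible exactly when $\|T'g\|_{X'}\le1$, and so $\|f\|_{\mathfrak R[T,X]}\le\|f\|_Z$. Conversely, by (D), $\|\cdot\|_Z$ is a supremum of Lorentz norms with weights in $L^1\cap L^\infty$. These norms are smaller than $\|\cdot\|_Z$, hence admissible, and so $\|f\|_Z\le\|f\|_{\mathfrak R[T,X]}$.
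\end{proof}

\begin{theorem}\label{main0}
Under the same hypotheses, $\mathfrak R[T,X]_0$ is the optimal monotone Riesz--Fischer range. More precisely, it is a monotone Riesz--Fischer space, $T:X\to\mathfrak R[T,X]_0$ is a contraction, and
\begin{equation}\label{opt0}
\|f\|_Y\le\|T\|_{X\to Y}\|f\|_{\mathfrak R[T,X]_0}
\end{equation}
for every monotone Riesz--Fischer space $Y$ such that $T:X\to Y$ is bounded.
\end{theorem}

\begin{proof}
Write $\|\cdot\|_0$ for $\|\cdot\|_{\mathfrak R[T,X]_0}$. Homogeneity and (P2$^*$) are built into the definition. Condition (ii) gives $\|Tu\|_0\le\|u\|_X$, and (iii) gives $\|\chi_E\|_0\le\|\chi_E\|_X$, hence (P4). If $f\prec Tu^*$, then $\|f\|_Y\le\|Tu^*\|_Y\le\|T\|_{X\to Y}\|u\|_X$, which proves \eqref{opt0}. The case $Y=L^1+L^\infty$ yields (P5) and shows that $\|f\|_0=0$ only for $f=0$.

Only (P3$^*$) is left, since it contains the triangle inequality. Let $f_n\prec Tu_n^*$ with $\sum_n\|u_n\|_X<\infty$. Then $u=\sum_nu_n^*$ converges in $X$ and is decreasing. By (A), (i) and the continuity of $T$, for $|E|=t$ we have
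$$
\int_E\sum_n|f_n|\le\sum_n\int_0^tf_n^*\le\sum_n\int_0^tTu_n^*=\int_0^tTu.
$$
So $\sum_nf_n$ converges absolutely a.e., and $\sum_nf_n\prec Tu=Tu^*$ by (A). Therefore $\|\sum_nf_n\|_0\le\|u\|_X\le\sum_n\|u_n\|_X$, and we take the infimum over the $u_n$.
\end{proof}

\begin{remark}
Taking $Y$ to be the optimal range itself in \eqref{opt} and \eqref{opt0}, we see that both contractions have norm exactly one. The only duality theorem used above is (D). It is also used in \cite{ST}, and it cannot be avoided, since Theorem~\ref{main} for the identity operator reduces to it.
\end{remark}

\begin{remark}\label{general}
The proofs give more than was stated. Condition (iii) served only to obtain $T\ne0$ and (P4). Since averages of $h^*$ over $(0,t)$ decrease with $t$, we always have
$$
\Big(\frac1{|E|}\int_0^{|E|}h^*\Big)\chi_E\prec h\qquad(0<|E|<\infty),
$$
and any nonzero $h=Tu$ then gives (P4). So in both theorems (iii) can be replaced by $T\ne0$. Moreover, $T'$ plays no role in Theorem~\ref{main0}, and in Theorem~\ref{main} conditions (i), (ii) and the existence of $T'$ are needed only to evaluate $\|T\|_{X\to\Lambda(g)}$. Hence \textit{every} nonzero bounded operator from a normed space $X$ into $L^1+L^\infty$ has an r.i.\ optimal range, with norm
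$$
\|f\|_Z=\sup\bigg\{\frac{\|f\|_{\Lambda(g)}}{\|T\|_{X\to\Lambda(g)}}:\ g\in L^1\cap L^\infty\text{ a weight}\bigg\}.
$$
\end{remark}

\section{Riesz--Fischer range vs.\ r.i.\ range}\label{sec4}

Inequality \eqref{opt0} with $Y=\mathfrak R[T,X]$ recovers the embedding $\mathfrak R[T,X]_0\subset\mathfrak R[T,X]$ of \cite[Remark 3.4]{ST}. It can be strict within the class $\mathcal H$, which is why the two spaces have to be described separately.

\begin{example}
On $X=L^1$, let $Tu=u+Vu$, where $Vu(t)=\int_0^{1/t}u$. Since $\|Vu\|_\infty\le\|u\|_1$, the operator $T:L^1\to L^1+L^\infty$ is bounded, and $T'=T$ on $L^1\cap L^\infty$ by Fubini's theorem. Conditions (i) and (iii) are clear. As $|Vu|\le Vu^*$ and $Vu^*$ is decreasing, we have $\int_E|Tu|\le\int_0^{|E|}Tu^*$, which is (ii).

The functions $u_n=n\chi_{(0,1/n)}$ have norm one in $L^1$ and satisfy $Tu_n\ge\chi_{(0,n)}$. Thus $\|\chi_{(0,n)}\|_{\mathfrak R[T,L^1]}\le1$, and by (P3) the constant function $1$ belongs to $\mathfrak R[T,L^1]$. On the other hand, $Tu^*(t)\to0$ as $t\to\infty$ for every $u\in L^1$, so $1\prec Tu^*$ is impossible. Hence $1\notin\mathfrak R[T,L^1]_0$.
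\end{example}

\begin{thebibliography}{9}

\bibitem{AG} N. Aronszajn and E. Gagliardo, \textit{Interpolation spaces and interpolation methods}, Ann. Mat. Pura Appl. (4) \textbf{68} (1965), 51--117.

\bibitem{Be} C. Bennett, \textit{A Hausdorff--Young theorem for rearrangement-invariant spaces}, Pacific J. Math. \textbf{47} (1973), 311--328.

\bibitem{BS} C. Bennett and R. Sharpley, \textit{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{EMMP} D. E. Edmunds, Z. Mihula, V. Musil, and L. Pick, \textit{Boundedness of classical operators on rearrangement-invariant spaces}, J. Funct. Anal. \textbf{278} (2020), 108341.

\bibitem{GZ} M. L. Goldman and P. P. Zabreiko, \textit{Optimal reconstruction of a Banach function space from a cone of nonnegative functions}, Proc. Steklov Inst. Math. \textbf{284} (2014), 133--147.

\bibitem{ST} J. Soria and P. Tradacete, \textit{Optimal rearrangement invariant range for Hardy-type operators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{146} (2016), 865--893. Statement numbers refer to the 2013 preprint, arXiv:1311.3582.

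\bibitem{STZ} F. Sukochev, K. Tulenov, and D. Zanin, \textit{The optimal range of the Calder\'on operator and its applications}, J. Funct. Anal. \textbf{277} (2019), 3513--3559.

\bibitem{Ta} J. Tak\'a\v{c}, \textit{Optimality of function spaces for kernel integral operators}, arXiv:2010.08632.

\end{thebibliography}

\end{document}
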